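\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\KK}{\mathscr K}
\newcommand{\DD}{\mathscr D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf Continuous action--angle variables\\ and the measure of the Kolmogorov set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
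\maketitle

\begin{abstract}
\noindent
Every integrable symplectic map is conjugate, by a symplectic homeomorphism close to the identity, to a $C^\infty$ symplectic map for which none of the $(\alpha,\tau)$--Diophantine tori in a given compact region is a KAM torus. Hence a smooth Hamiltonian system with continuous action--angle variables may have a Kolmogorov set of arbitrarily small measure under Kolmogorov's non--degeneracy condition, and an open invariant region with no KAM torus at all under R\"ussmann's condition. For area--preserving maps the first statement is sharp: KAM circles of positive total measure always exist and persist. Nevertheless, arbitrarily small perturbations may destroy all but an arbitrarily small fraction of the invariant circles.
\end{abstract}

\section{Introduction}

\begin{itemize}
\item[\bf a.]
Arnold's theorem \cite{Arn63}, in the `global' form made explicit by Chierchia and Koudjinan \cite{CK21} (see also \cite{Laz73,CG82,Pos82}), conjugates an $\e$--perturbation of a non--degenerate integrable system to an integrable system on a closed set whose complement has measure $O(\sqrt\e)$. Close to integrability, three properties thus come together: most motions are quasi--periodic with Diophantine frequencies, they fill smooth tori, and most tori survive a further small perturbation. This paper asks whether the first property implies the other two {\sl when there is no small parameter}.

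In neighbouring theories smallness can be dispensed with. A smooth circle diffeomorphism with Diophantine rotation number is smoothly linearizable \cite{Her79,Yoc84}. A smooth Schr\"odinger cocycle over a typical circle rotation is reducible for almost every energy with zero Lyapunov exponent \cite{AK06}. Fayad and Krikorian \cite[Questions 1 and 6]{FK18} ask for such theorems in higher dimension, for a single frequency vector. In Hamiltonian dynamics frequencies come in families, and a theorem valid for almost every torus would be enough.

\item[\bf b.]
We examine the most favourable situation: a $C^\infty$ system which is conjugate, on the whole phase space, to a non--degenerate integrable one, the conjugacy being a symplectic {\sl homeomorphism}. Such continuous action--angle variables are studied in \cite{AX16,AZ20}. In the presence of convexity, continuous integrability is known to force regularity. Continuously integrable Tonelli Hamiltonians have KAM tori \cite{AABZ15}, and for convex billiards a continuous invariant foliation near the boundary is shown in \cite{OAI26} to produce an analytic one. Single irregular invariant curves of smooth twist maps are constructed in \cite{Wan26}. We know of no earlier example in which a positive measure family of Diophantine tori, with non--degenerate frequency map, is irregular.

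\item[\bf c.]
The results are the following.

(A) ({\sl Any dimension}) All the $(\alpha,\tau)$--Diophantine tori in a compact region can fail simultaneously to be KAM tori, even of class $C^1$ (Theorem~\ref{main}). So the Kolmogorov set can have arbitrarily small measure, and for a R\"ussmann non--degenerate system it can miss an open invariant region altogether (Theorem~\ref{small}). There is no almost everywhere analogue of the Herman--Yoccoz theorem for smooth Hamiltonian systems.

(B) ({\sl Area--preserving maps}) The qualitative part of the KAM theorem survives: KAM circles of positive total measure exist in every invariant annulus, and persist (Theorem~\ref{positive}). The quantitative part does not: arbitrarily $C^\infty$--small perturbations can bring the relative measure of the invariant circles from $1$ down to less than any given $\delta>0$ (Theorem~\ref{unstable}).

The mechanism is elementary. Suppose that some orbits pass repeatedly through a horizontal shear $A$ of large slope $\lambda$, and then through $A^{-1}$. A vertical shear $V$ of size $1/\lambda$ inserted in between is a tiny perturbation, but $A^{-1}VA$ is not tiny. An exact identity (Lemma~\ref{step}) writes a still steeper horizontal shear as a product of such factors. Inserting this product and, later on, its inverse does not change the conjugacy class of the map, and the procedure can be repeated with still smaller perturbations. Horizontal shears commute with the integrable map. This is why the twist does not interfere, and why all frequencies can be treated at once.

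\item[\bf d.] {\bf Remarks}
\begin{itemize}
\item[(i)] Taking limits of smooth conjugates is the method of Anosov and Katok \cite{AK70}. There, convergence comes from changing the frequency to a Liouville one; here the frequency map is never changed. Undoing a perturbation further up a tower is a familiar device of $C^1$ dynamics; see, e.g., \cite{BCW09}. Magnifying a perturbation by conjugations and commutators is an idea found in \cite{CF06,Avi08,BGH25}. The last step in the proof of Theorem~\ref{positive}, from a smooth periodic circle to KAM circles, is as in \cite{AABZ15}.

\item[(ii)] The examples are $C^\infty$, and nothing is claimed in the analytic category. Although conjugate to twist maps, they are not twist maps. So they do not decide the questions of \cite{AABZ15} on Tonelli Hamiltonians, nor Aubry's completeness conjecture \cite{SX26}. We do not know whether Theorem~\ref{positive} holds in higher dimension.
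\end{itemize}

\item[\bf e.]
Theorem~\ref{main} is stated in \S~\ref{sec:main}, and \S~\ref{sec:meas} contains the measure estimates. The construction is carried out in Appendix~\ref{app:A}. Appendix~\ref{app:B} states the classical results which are used.
\end{itemize}

\section{Integrable systems without KAM tori}\label{sec:main}

\subsection{Notations}

\begin{itemize}
\item[\tiny$\bullet$] $\T^d:=\R^d/\Z^d$ and $\A:=\T^d\times\R^d$, with points $(x,y)$. We write $|\cdot|$ for the sup--norm and for the distance it induces, $|\cdot|_2$ for the Euclidean norm, $\|\omega\|$ for the distance of $\omega$ from $\Z^d$, and ${\rm B}_r$ for open $r$--neighbourhoods. `Smooth' means $C^\infty$. Composition of maps is written as a product.

\item[\tiny$\bullet$] $\phi_G^t$ is the flow of $\dot x=G_y$, $\dot y=-G_x$. A {\sl Hamiltonian diffeomorphism} is the time--one map of a smooth, compactly supported, possibly time--dependent $G$.

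\item[\tiny$\bullet$] Given $K\in C^\infty(\R^d)$, the {\sl frequency map} is $\omega:=K_y$ and the {\sl integrable map} is
\[S(x,y):=\phi_K^1(x,y)=(x+\omega(y),y).\]

\item[\tiny$\bullet$] A {\sl symplectic homeomorphism} is a homeomorphism which is a locally uniform limit of symplectic diffeomorphisms. It preserves the Lebesgue measure, whose outer measure is denoted by `meas'. If $f=\Phi S\Phi^{-1}$, the invariant tori of $f$ are
\[\cT_y:=\Phi(\T^d\times\{y\}).\]

\item[\tiny$\bullet$] A {\sl KAM torus} of a symplectic map $f$ is the image of a $C^1$ Lagrangian embedding of $\T^d$ which conjugates a minimal translation to $f$. The {\sl Kolmogorov set} $\KK(f)$ is the union of all KAM tori. This definition is generous on purpose, so as to make the negative results stronger.
\end{itemize}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $d\ge1$, $K\in C^\infty(\R^d)$ and $\alpha,\tau,\delta>0$. Let $\cC\subset\R^d$ be a non--empty compact set such that
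\begin{equation}\label{dio}
\|q\,\omega(y)\|\ge\alpha q^{-\tau}\qquad\text{for all } y\in\cC \text{ and all integers } q\ge1 .
\end{equation}
Then there are Hamiltonian diffeomorphisms $\Phi_n$, supported in $\T^d\times{\rm B}_\delta(\cC)$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\Phi_n$ converges uniformly to a homeomorphism $\Phi$, and $|\Phi-\id|\le\delta$.
\item[\rm(ii)] $f_n:=\Phi_nS\Phi_n^{-1}$ converges in the $C^\infty$ topology to $f:=\Phi S\Phi^{-1}$. The map $f$ is the time--one map of a smooth Hamiltonian $H(x,y,t)$ of period one in $t$.
\item[\rm(iii)] For every $y\in\cC$ and every $k$,
\[\sup_{t\ge1}\ t^{-k}\max_{\cT_y}|Df^t|=\infty .\]
\item[\rm(iv)] $\KK(f)$ does not meet $\Phi(\T^d\times\cC)$.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app:A}.

\begin{remark}\label{rem}
(i) Condition \eqref{dio} only keeps $\cC$ away from the periodic tori. It follows from the usual Diophantine condition $\|k\cdot\omega\|\ge\alpha|k|^{-\tau}$, $k\in\Z^d\setminus\{0\}$. No non--degeneracy of $K$ is assumed.

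(ii) The theorem carries over to autonomous flows with $d+1$ degrees of freedom. Write $z=(x,y)$ and set $\hat K:=y_0+K$, $\hat H:=y_0+H(z,x_0)$. The family $\Psi_t:=\phi_H^t\Phi\phi_K^{-t}$ has period one, and
\[(z,x_0,y_0)\mapsto\big(\Psi_{x_0}(z),\ x_0,\ y_0+K(y)-H(\Psi_{x_0}(z),x_0)\big)\]
conjugates the flow of $\hat K$ to that of $\hat H$, and the flow of $e^{\hat K}$ to that of $e^{\hat H}$. It is a symplectic homeomorphism, because the proof gives Hamiltonians $H_n\to H$ generating the maps $f_n$. If $\det K_{yy}\neq0$, then $e^{\hat K}$ is Kolmogorov non--degenerate. On each energy level the return map to $\{x_0=0\}$ is $f$.
\end{remark}

\section{Measure estimates}\label{sec:meas}

\subsection{General case}

\begin{theorem}\label{small}
{\rm(a)} Let $\det K_{yy}\ne0$ on a bounded open set $\DD\subset\R^d$, and let $\delta>0$. There is a smooth symplectic map $f$, conjugate to $S$ by a symplectic homeomorphism supported in $\T^d\times\DD$, such that
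\[\meas\big(\KK(f)\cap(\T^d\times\DD)\big)<\delta .\]
{\rm(b)} Let $d=2$ and $K(y)=2^{1/4}|y|_2$ for $|y|_2\ge1/2$. There is a smooth symplectic map $f=\Phi S\Phi^{-1}$, with $\Phi$ a symplectic homeomorphism, which has no KAM torus in the invariant region $\Phi(\T^2\times\{1\le|y|_2\le2\})$.
\end{theorem}

In case (b) the frequency map sends open sets onto arcs of a circle, so it satisfies R\"ussmann's non--degeneracy condition \cite{Rus01}.

\begin{proof}
(a) Since $\omega$ is a local diffeomorphism, $\inf_q q^2\|q\omega(y)\|>0$ for almost every $y\in\DD$. So \eqref{dio} holds, with $\tau=2$ and some $\alpha$, on a compact set $\cC\subset\DD$ with $\meas(\DD\setminus\cC)<\delta$. Apply Theorem~\ref{main} with a neighbourhood of $\cC$ compactly contained in $\DD$, and recall that $\Phi$ preserves measure.

(b) Let $p\in\Z^2$ be a nearest integer point to $q\omega(y)$. Then $|p|_2\le3q$. The integer $2q^4-|p|_2^4$ is not zero, so
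\[|q\omega(y)-p|_2\ge\big|2^{1/4}q-|p|_2\big|\ge\frac1{(2^{1/4}q+|p|_2)(2^{1/2}q^2+|p|_2^2)}\ge\frac1{55\,q^3}.\]
Thus \eqref{dio} holds on the whole annulus $\cC=\{1\le|y|_2\le2\}$.
\end{proof}

\subsection{Area--preserving case: existence of KAM circles}

For $d=1$ the measure in Theorem~\ref{small}(a) cannot be zero.

\begin{theorem}\label{positive}
Let $d=1$ and $K_{yy}\ne0$ on an open interval $J$. Let $f=\Phi S\Phi^{-1}$ be a smooth symplectic diffeomorphism of $\A$, where $\Phi$ is any area--preserving homeomorphism. Then $\cT_y$ is a smooth curve whenever $y\in J$ and $\omega(y)$ is rational. Moreover there is $c>0$ such that $f$, and every exact symplectic map sufficiently $C^\infty$--close to $f$, has smooth, essential, Diophantine KAM circles filling measure at least $c$ in $\Phi(\T\times J)$.
\end{theorem}

\begin{proof}
Let $y_0\in J$, $\omega(y_0)=p/q$, $L:=\cT_{y_0}$ and $g:=f^q$. In action--angle variables $g$ reads $(x,y)\mapsto(x+s(y),y)$, where $s:=q\omega-p$ has a simple zero at $y_0$. So, near $L$, the fixed points of $g$ are exactly the points of $L$, and on the two sides of $L$ orbits creep along $L$ in opposite directions.

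{\sl Step 1: $Dg$ is nowhere the identity on $L$.} Suppose that it is the identity at a point of $L$, and take this point as the origin of linear symplectic coordinates $(u,v)$. Near the origin, $g(u,v)=(u',v')$ is given by
\[u'=u+h_v(u,v'),\qquad v=v'+h_u(u,v'),\]
with $h$ smooth and with vanishing $2$--jet at the origin. The critical points of $h$ are the points of $L$. By Sard's theorem $h=0$ on a short open arc $L_0\subset L$ through the origin. Let $h_3$ be the cubic part of $h$. It is the Hamiltonian of the quadratic part of $g$, so it does not depend on the choice of linear symplectic coordinates.

Suppose $h_3=0$. Then $|g-\id|\le Cr^3$ on ${\rm B}_{2r}(0)$, so points of ${\rm B}_r(0)$ stay in ${\rm B}_{2r}(0)$ for a time of order $r^{-2}$. Let $\ell(r)$ be the diameter of $\Phi^{-1}({\rm B}_{2r}(0))$. It follows that $|s(y)|\le C\ell(r)r^2$, hence $|y-y_0|\le C\ell(r)r^2$, on $\Phi^{-1}({\rm B}_r(0))$. This set therefore has area at most $C\ell(r)^2r^2$. But its area is $4r^2$ and $\ell(r)\to0$, a contradiction.

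Suppose $h_3\ne0$. Choose the coordinates so that $b:=h_3(0,1)>0$. Then $h_{vvv}>0$ near the origin, so by Rolle's theorem $h(u,\cdot)$ cannot have two double zeros there. Hence $u$ is injective on $L_0$ and takes both signs on it. Now for $u=0$ we have $u'=3bv'^2+O(v'^3)\ge0$, and $\partial u'/\partial u>0$. So, near the origin, $u\ge0$ implies $u'\ge0$. However, on one of the two sides of $L$ there are orbits which follow $L_0$ as closely as we wish from $\{u>0\}$ to $\{u<0\}$. This is again a contradiction.

{\sl Step 2.} By Step 1, at each point of $L$ one component of $g-\id$ has non--zero differential. So $L$ lies locally in a smooth curve and, being a topological circle, it is a smooth curve. Take symplectic coordinates $(\theta,I)$ near $L=\{I=0\}$. Then
\[g(\theta,I)=\big(\theta+a(\theta)I+O(I^2),\ I+O(I^2)\big),\]
and $a$ has no zeros, by Step 1. A change $(\theta,I)\mapsto(\psi(\theta),I/\psi'(\theta))$ multiplies $a$ by $\psi'^2$, so we may assume that $a$ is constant. Then $\det Dg=1$ forces the second component to be $I+O(I^3)$. In the variable $\tilde I=I/\e$, $|\tilde I|\le2$, the map becomes
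\[(\theta,\tilde I)\mapsto(\theta+\e a\tilde I,\tilde I)+O(\e^2)\]
in every $C^k$ norm. By Lemma~\ref{euler}, $g^m$ with $m=\lfloor1/\e\rfloor$ tends to $(\theta+a\tilde I,\tilde I)$ on $|\tilde I|\le1$ as $\e\to0$.

Fix $\e$ small. If $\tilde f$ is exact and close to $f$, Theorem~\ref{twist} gives smooth Diophantine KAM circles $\Gamma$ of $\tilde f^{qm}$ filling half of $\{|\tilde I|\le1\}$. Both $\Gamma$ and $\tilde f(\Gamma)$ are minimal sets of $\tilde f^{qm}$, and they meet by exactness, so they coincide. In the linearizing coordinate $\tilde f|_\Gamma$ commutes with an irrational rotation, so it is a rotation. It is Diophantine because one of its iterates is. Finally, $f$ itself is exact, since it has essential invariant circles.
\end{proof}

\subsection{Area--preserving case: destruction of most circles}

\begin{theorem}\label{unstable}
Let $d=1$, $K=y^2/2$ and $\delta>0$. There is a smooth map $f$, conjugate to $S$ by a symplectic homeomorphism supported in $\T\times(0,1)$, with the following property. Every $C^\infty$ neighbourhood of $f$ contains an exact symplectic map $\tilde f$, equal to $S$ outside $\T\times(0,1)$, whose periodic discs fill measure more than $1-\delta$ in $\T\times(0,1)$. In particular, the essential invariant circles of $\tilde f$ with irrational rotation number fill measure less than $\delta$ there.
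\end{theorem}

The maps $f_n\to f$ are all smoothly conjugate to the same $S$. So there is no measure estimate of the type in \cite{CK21}, not even with $o(1)$ in place of $\sqrt\e$, which is uniform on $C^\infty$--bounded families of integrable systems with a fixed non--degenerate normal form.

\begin{proof}
We obtain the measure $1-7\delta$, which is enough. The last assertion holds because points of a periodic disc have rational rotation number.

{\sl Step 1: a model.} Let $E(\xi,v):=\cos2\pi\xi+\cos2\pi v$. The set $\{E=0\}$ cuts the plane into congruent squares, each filled by closed orbits around an equilibrium. The period is an analytic function of $|E|\in(0,2)$ which is unbounded at $0$. So we can choose $0<E_1<E_2$ such that the period has no critical point in $[E_1,E_2]$ and $\{|E|\ge E_2\}$ fills a fraction more than $1-\delta$ of each square. Let $g$ be an area--preserving embedding of a neighbourhood of one square, with
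\begin{equation}\label{model}
g=\phi_E^{\e'}+O(\e^2)\quad\text{in every $C^k$ norm},\qquad \e/2\le|\e'|\le2\e .
\end{equation}
If $\e$ is small, Lemma~\ref{euler} and Theorem~\ref{twist} give an iterate of $g$ an invariant curve in $\{E_1\le|E|\le E_2\}$. This curve bounds a periodic disc which contains the part of the square where $|E|\ge E_2$. The constants in \eqref{model} will be absolute, so we may fix such an $\e$ now.

{\sl Step 2: the perturbation.} Take $\cC\subset(0,1)$ satisfying \eqref{dio} with $\meas\cC>1-\delta$, and perform the construction of Appendix~\ref{app:A} with $j_0$ large. We use the following facts from there (see \eqref{chain}, \eqref{mostlinear} and Proposition~\ref{induction}). Let $n$ be large, $\lambda:=\lambda_n$, $b:=b_{j_n}$, $X:=\beta_n^{-2}$. As $n\to\infty$ we have $X=\lambda^{o(1)}$, $N_n\le X$, $bX\to\infty$ and $b/\rho_n\to0$. There is a smooth function $\varphi$ with $|\varphi|\le b$ which is affine, with slope $\pm\lambda$, on each component of a set $\cL(\varphi)$. These components have length between $b/2\lambda$ and $b/\lambda$, and cover $[0,1]$ up to measure $\delta$. Set $A(x,y):=(x+\varphi(y),y)$. For each $y\in\cC$ there are a square $Q$ of radius $\rho_n$ and centre $(x^*,y^*)$, with $|y-y^*|\le\rho_n/2$, and times $0<t_1<t_2\le N_n$, such that
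\begin{equation}\label{twocharts}
\Phi_nS^{t_1}=S^{t_1}A,\qquad\Phi_nS^{t_2}=S^{t_2}\qquad\text{on }Q .
\end{equation}

Divide $[0,1]$ into $\lceil X^5\rceil$ equal intervals. Call such an interval $I$ {\sl good} if it contains a point $y\in\cC$ with $|qy-p|<\e^2/q$ for some coprime $p,q$ with $X\le q\le X^2$. By Lemma~\ref{cf}, good intervals have total length more than $1-2\delta$ for large $n$. For each good $I$ fix such $y,p,q$ and the corresponding $Q,t_1,t_2$. On the whole of $I$ we have $|qy-p|\le2\e^2/q$.

Fix $U\in C^\infty_c(-1,1)$ with $\sum_{i\in\Z}U(\xi+i)=\cos2\pi\xi$. Let $\chi_I$ be a rescaled copy of a fixed cut--off function, supported inside $I$ and equal to $1$ on an interval of length $(1-\delta)|I|$. Let $P$ be the time--one map of
\[\frac{\e}{q^2\lambda}\,\chi_I(y)\,U\big(q(x-x^*)\big).\]
Both $P$ and $A^{-1}PA$ are supported in $Q\cap(\T\times I)$. Set
\[\tilde S:=\big(S^{t_2}PS^{-t_2}\big)\big(S^{t_1}A^{-1}PAS^{-t_1}\big)S\qquad\text{on }\T\times I,\]
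let $\tilde S:=S$ outside the good strips, and put $\tilde f:=\Phi_n\tilde S\Phi_n^{-1}$. By \eqref{twocharts}, $\tilde ff_n^{-1}$ equals $(S^{t_2}PS^{-t_2})(S^{t_1}PS^{-t_1})$ on each good strip and is the identity elsewhere. Its $C^k$ distance from the identity is at most $\lambda^{-1+o(1)}$ for each $k$. Hence $\tilde f\to f$ as $n\to\infty$, and it remains to find periodic discs for $\tilde S$.

{\sl Step 3: the discs.} Let $I'$ be a component of $\cL(\varphi)$ on which $\chi_I=1$, and let $\sigma\lambda$ be the slope of $\varphi$ on it. For large $n$ these components have total length more than $1-5\delta$. On $\R\times I'$ use the affine coordinates
\[\xi:=q(x-x^*-t_2y),\qquad v:=q\big(x-x^*-t_1y+\varphi(y)\big).\]
Their Jacobian is $q^2(\sigma\lambda+t_2-t_1)$. Put $\e':=\e(\sigma+(t_2-t_1)/\lambda)$ and $U_q:=\sum_{i}U(\cdot+iq)$. The two perturbing factors of $\tilde S$ become the time--$\e'$ maps of $U_q(\xi)$ and $U_q(v)$. The map $S$ becomes the translation by $(p,p)$ composed with the displacement $(qy-p)(1,1)$. This displacement is affine in $v-\xi$, and is $O(\e^2/q)$ together with its derivative, because $q=\lambda^{o(1)}$.

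Remove the integer translations. Then $\tilde S^q$ is a composition of $q$ such displacements and of the time--$\e'$ maps of $U_q(\xi+ip)$ and $U_q(v+ip)$, $1\le i\le q$. The numbers $ip$ run over all residues modulo $q$. So, near a given square of Step 1, only a bounded number of these Hamiltonians are non--zero, and their sum is $E$. Therefore $g=\tilde S^q$ satisfies \eqref{model}, with absolute constants, near every square whose unit neighbourhood lies in the strip.

In the new coordinates the strip has width of order $qb\ge Xb\to\infty$. So, for large $n$, periodic discs fill a fraction more than $1-2\delta$ of $\T\times I'$. Summing over $I'$ completes the proof.
\end{proof}

\appendix
\section*{Appendix}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Proof of Theorem~\ref{main}}\label{app:A}

\subsection*{Parameters}

Constants $C,C_k$ depend only on $d$, $K$, $\cC$ and $k$. Fix a large integer $j_0$. For $j\ge j_0$ and $n\ge0$ set
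\begin{gather*}
j_{n+1}:=j_n^3,\qquad \eta_j:=2^{-j},\qquad \Lambda_j:=\exp\big(e^{\sqrt j}\big),\qquad\lambda_n:=\Lambda_{j_n},\qquad\beta_n:=\lambda_n^{-1/j_n},\\
\rho_0:=1,\qquad\rho_{n+1}:=\beta_n^2,\qquad N_{n+1}:=\lfloor\beta_n^{-1/j_n}\rfloor,\qquad M_n:=21^{j_{n+1}},
\end{gather*}
and, for $j_n\le j<j_{n+1}$,
\[b_j:=4^{-j^2}\beta_n,\qquad\ell_j:=\eta_jb_j/8,\qquad\mu_j:=b_{j+1}\Lambda_j/\Lambda_{j+1}.\]
Thus $\mu_j\le b_{j+1}\le\eta_j^4b_j$, and in particular $24b_{j+1}\le\ell_j$.

Write $u\prec v$ if $\log u/\log v\to0$ as $j_n\to\infty$. Taking logarithms, one checks that for $n\ge1$
\begin{equation}\label{chain}
2^{j_{n+2}^2}\prec N_n\prec\beta_{n-1}^{-1}\prec\lambda_{n-1}\prec N_{n+1},\qquad\quad\lambda_n^{M_n}\prec\beta_{n+2}^{-1}.
\end{equation}
Moreover $\log\Lambda_{j+1}/\log\Lambda_j\to1$, and $\log b_{j+1}^{-1}\le2(j+1)^2+j_n^{-1}\log\Lambda_{j+1}$ for $j_n\le j<j_{n+1}$. Hence
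\begin{equation}\label{scales}
\frac{N_{n+1}}{\eta_{j+1}\,\mu_j\,\rho_{n+1}}\prec\Lambda_j\qquad\text{uniformly for }j_n\le j<j_{n+1}.
\end{equation}
The inequalities between parameters used below follow from \eqref{chain} and \eqref{scales}, and hold for all $n$ once $j_0$ is large. The only exception is the $C^k$ estimate \eqref{cost}, where $j_n$ has to be large in terms of $k$.

We use the norms $|(x,y)|_{(j)}:=\max\{|x|,\Lambda_j|y|\}$.

\subsection*{General step}

With ${\bf e}:=(1,0,\dots,0)$, define the horizontal and vertical shears
\[A_\varphi(x,y):=(x+\varphi(y_1){\bf e},\,y),\qquad V_F(x,y):=(x,\,y+\Lambda_j^{-1}F(x_1){\bf e}).\]
In this subsection $x\in\R^d$. Both maps are symplectic, and $A_\varphi$ commutes with $S$.

\begin{definition}
A {\sl $j$--comb} is a smooth function $\varphi:\R\to\R$ with $|\varphi|\le b_j$ and $|\varphi'|\le\Lambda_j$, such that $|\varphi'|=\Lambda_j$ wherever $\eta_jb_j\le|\varphi|\le(1-\eta_j)b_j$. Its {\sl linear set} is
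\[\cL(\varphi):=\{3\eta_jb_j\le|\varphi|\le(1-3\eta_j)b_j\}.\]
\end{definition}

On each component of $\cL(\varphi)$, the function $|\varphi|$ is an affine map onto $[3\eta_jb_j,(1-3\eta_j)b_j]$.

Let $\vartheta_j$ be the convolution of $\max\{0,\min(s,2-s)-\eta_j/4\}$ with an even mollifier of radius $\eta_j/8$. This `tooth' is supported in $(0,2)$ and satisfies $0\le\vartheta_j\le1$, $|\vartheta_j'|\le1$ and $|\vartheta_j^{(k)}|\le C_k\eta_j^{-k}$. We have $|\vartheta_j'|=1$ wherever $\eta_j\le\vartheta_j\le1-\eta_j$. Also
\begin{equation}\label{tooth}
3\eta_j\le\vartheta_j(s)\le1-3\eta_j\qquad\text{if }s\in[0,2],\ \|s\|\ge4\eta_j .
\end{equation}
For $\nu\in\{0,\frac12\}$ put
\[W_\nu(s):=b_{j+1}\sum_i\vartheta_{j+1}\big(|s|/\mu_j-2i-\nu\big),\]
where the sum is over the integers $i$ with $\mu_j[2i+\nu,2i+\nu+2]\subset[2\eta_jb_j,(1-2\eta_j)b_j]$. The two {\sl children} of a $j$--comb $\varphi$ are
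\[\varphi_\nu:=-\Lambda_j^{-1}\,\varphi'\cdot(W_\nu\circ\varphi).\]
Near the support of $W_\nu\circ\varphi$ the factor $\varphi'/\Lambda_j$ is locally constant and equal to $\pm1$. Hence $\varphi_\nu$ is a $(j+1)$--comb. By \eqref{tooth}, a point $s\in\cL(\varphi)$ belongs to $\cL(\varphi_\nu)$ as soon as $\big\||\varphi(s)|/\mu_j-\nu\big\|\ge4\eta_{j+1}$. So $\cL(\varphi)\subset\cL(\varphi_0)\cup\cL(\varphi_{1/2})$, and $\cL(\varphi_0)$ misses at most a fraction $10\eta_{j+1}$ of each component of $\cL(\varphi)$.

For $j=j_1$, let $\cF_j$ consist of the two $j$--combs
\[b_j\sum_{i\in\Z}(-1)^i\,\vartheta_j\big(\Lambda_js/b_j-2i-\nu\big),\qquad\nu\in\{0,\tfrac12\}.\]
Let $\cF_{j+1}$ be the family of the children of the members of $\cF_j$. Then $\cF_j$ has at most $2^j$ members, and
\begin{equation}\label{cover}
\bigcup_{\varphi\in\cF_j}\cL(\varphi)=\R .
\end{equation}
The member $\varphi\in\cF_j$ obtained by always choosing $\nu=0$ satisfies
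\begin{equation}\label{mostlinear}
\meas\big([0,1]\setminus\cL(\varphi)\big)\le\sum_{i\ge j_1}20\eta_i<\delta .
\end{equation}

\begin{lemma}[Steepening step]\label{step}
Let $\varphi$ be a $j$--comb, and write $A=A_\varphi$, $\ell=\ell_j$. Fix once and for all a smooth function $F_*$, constant near $\pm\infty$, with $|F_*|\le1$, $|F_*'|\le1$ and $F_*(s)=1-|s|$ for $\frac12\le|s|\le\frac32$. Put $F(s):=\ell F_*(s/\ell)$ and
\[Z:=A^{-1}V_\ell^{-1}AV_\ell,\qquad R:=AZ^{-1}V_FZ,\]
where $V_\ell$ is the shear of the constant function $\ell$. Then
\begin{equation}\label{identity}
R^{-1}V_{W_\nu}^{\pm1}R=A_{\varphi_\nu}^{\pm1}\qquad\text{on }\{|x_1|\le\ell/4\}.
\end{equation}
\end{lemma}

\begin{proof}
Only the pair $(x_1,y_1)$ moves. We call it $(x,y)$ and drop the indices $j$ and $\nu$ from $b,\eta,\Lambda,W$. The map $Z$ is the horizontal shear by $\varphi(y+\ell/\Lambda)-\varphi(y)$, a function bounded by $\ell$.

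Suppose first that $\eta b+2\ell\le|\varphi(y)|\le(1-\eta)b-2\ell$. Then $\varphi$ is affine on $[y-2\ell/\Lambda,y+2\ell/\Lambda]$, with slope $\sigma\Lambda$, $\sigma=\pm1$. For $|x|\le\ell/2$ the maps $Z$, $V_F$, $Z^{-1}$, $A$ send $(x,y)$ successively to
\[(x+\sigma\ell,\,y),\qquad\Big(x+\sigma\ell,\,y-\frac{\sigma x}\Lambda\Big),\qquad\Big(x,\,y-\frac{\sigma x}\Lambda\Big),\qquad\Big(\varphi(y),\,y-\frac{\sigma x}\Lambda\Big).\]
The last point is $R(x,y)$. Since $|\varphi_\nu|\le\ell/4$, for $|x|\le\ell/4$ we get
\[V_W^{\pm1}R(x,y)=\Big(\varphi(y),\,y-\frac\sigma\Lambda\big(x\mp\sigma W(\varphi(y))\big)\Big)=R\big(x\pm\varphi_\nu(y),y\big).\]

Suppose now that $|\varphi(y)|<\eta b+2\ell$ or $|\varphi(y)|>(1-\eta)b-2\ell$. The maps $Z^{\pm1}$ move $x$ by at most $\ell$, and $V_F$ moves $y$ by at most $\ell/\Lambda$. So the first coordinate of $R(x,y)$ is within $4\ell$ of $\varphi(y)$. As $6\ell<\eta b$, the function $W$ vanishes both at this coordinate and at $\varphi(y)$. Both sides of \eqref{identity} then fix $(x,y)$.
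\end{proof}

We call $V_\ell^{\pm1}$, $V_F^{\pm1}$, $V_{W_\nu}^{\pm1}$ the {\sl shears of order $j$}. Their defining functions are bounded by $b_j$, with $k$--th derivatives bounded by $C_k(\eta_{j+1}\mu_j)^{-k}$.

\begin{lemma}\label{word}
Let $n\ge1$, let $\psi\in\cF_{j_{n+1}}$ descend from $\varphi\in\cF_{j_n}$, and write $A=A_\varphi$. There are an integer $m$ with $2m+2\le M_n$, exponents $a_1,\dots,a_m\in\{0,1\}$ and shears $V_1,\dots,V_m$ of orders in $[j_n,j_{n+1})$ such that the maps
\[w_0:=\id,\qquad w_i:=A^{-a_i}V_iA^{a_i}\,w_{i-1}\]
have the following properties on $\Sigma:=\{|x_1|\le\rho_{n+1}\}$.
\begin{itemize}
\item[\rm(i)] $w_m=A_\psi$.
\item[\rm(ii)] $A^{a_i}w_{i-1}$ and $A^{a_i}w_i$ map $\Sigma$ into $\{|x_1|\le6b_{j_n}\}$ and move $y$ by at most $1/\lambda_n$.
\item[\rm(iii)] Each $w_i$ is Lipschitz from $|\cdot|_{(j_{n+1})}$ to $|\cdot|$, with constant $2^{11j_{n+1}}$.
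\end{itemize}
\end{lemma}

\begin{proof}
In Lemma~\ref{step}, $R$ is a word of five horizontal and five vertical shears. Let $R_i$, $0\le i\le10$, be the product of the $i$ letters which act first. Each letter is $2$--Lipschitz for $|\cdot|_{(j)}$. The left side of \eqref{identity} is a word of $21$ letters. By \eqref{identity}, on $\{|x_1|\le\ell_j/4\}$ each of its partial products equals some $R_i$ or some $R_iA_{\varphi_\nu}^{\pm1}$. Hence each partial product
\begin{itemize}
\item[--] maps $\{|x_1|\le\ell_j/4\}$ into $\{|x_1|\le6b_j\}\subset\{|x_1|\le\ell_{j-1}/4\}$,
\item[--] moves $y$ by at most $b_j/\Lambda_j$ there,
\item[--] is $2^{11}$--Lipschitz there from $|\cdot|_{(j+1)}$ to $|\cdot|_{(j)}$.
\end{itemize}
Replace $A_\psi$ by its word \eqref{identity}, with $j=j_{n+1}-1$; note that $\rho_{n+1}\le\ell_j/4$. Then replace each horizontal letter by its own word, and continue down to $j=j_n$. By the first property, each substitution is made on a set where it is valid. The result is a word of at most $21^{j_{n+1}-j_n}$ letters, each being $A^{\pm1}$ or a vertical shear, whose product is $A_\psi$ on $\Sigma$. Each of its partial products is a composition of one of the above partial products for each $j$, taken in decreasing order of $j$.

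In the word \eqref{identity}, read from the right, the horizontal letters alternate as $A,A^{-1},\dots,A,A^{-1}$. So in the expanded word the running exponent of $A$ is always $0$ or $1$, and it ends at $0$. Let $V_i$ be the vertical letters and $a_i$ the running exponents at which they occur. Then $A^{a_i}w_{i-1}$ and $A^{a_i}w_i$ are the partial products just before and just after $V_i$. Statements (i)--(iii) follow.
\end{proof}

\subsection*{Towers}

Let $n\ge0$, and let $Y_{n+1}$ be a maximal $\rho_{n+1}/2$--separated subset of $\cC$. To each pair $(y',\psi)\in Y_{n+1}\times\cF_{j_{n+1}}$ we shall attach a point $x'\in\T^d$, the {\sl base}
\[B:=\{|x-x'|\le\beta_n,\ |y-y'|\le3\rho_{n+1}\},\]
and the {\sl tower of level $n+1$} with floors $S^tB$, $0\le t\le N_{n+1}$.

\begin{lemma}\label{towers}
Prescribe for each pair a cube of radius $\rho_n/4$ in $\T^d$. The points $x'$ can be chosen in these cubes so that all floors of all towers of level $n+1$ are pairwise disjoint. Their union meets each torus $\T^d\times\{y\}$ in a set of measure at most $\beta_n^{1/2}$.
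\end{lemma}

\begin{proof}
Since $CN_{n+1}\rho_{n+1}\le\beta_n$,
\begin{equation}\label{floor}
S^tB\subset\{|x-x'-t\omega(y')|\le2\beta_n\},\qquad0\le t\le N_{n+1}.
\end{equation}
By \eqref{dio} and $\alpha N_{n+1}^{-\tau}>4\beta_n$, the floors of one tower are disjoint. At most $C2^{j_{n+1}}$ towers have a range of actions which meets that of a given tower. Choose the points $x'$ one at a time. By \eqref{floor}, the towers already placed forbid a set of positions of measure at most
\[C2^{j_{n+1}}(N_{n+1}+1)^2(8\beta_n)^d\le\beta_n^{1/2}<(\rho_n/2)^d,\]
so a choice is always possible. The same count proves the last assertion.
\end{proof}

The conjugacies are built as follows, starting from $\Phi_0:=\id$. For each tower of level $n+1$ we shall choose Hamiltonian diffeomorphisms $g_t$, $0\le t\le N_{n+1}$, supported in the interior of $B$, with $g_0=g_{N_{n+1}}=\id$. Let $h$ be $S^tg_tS^{-t}$ on each floor $S^tB$ and the identity elsewhere, and put $\Phi_{n+1}:=\Phi_nh$. Then
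\begin{equation}\label{newchart}
\Phi_{n+1}S^t=\Phi_nS^tg_t\qquad\text{on }B .
\end{equation}
The map $hSh^{-1}S^{-1}$ equals $S^tg_tg_{t-1}^{-1}S^{-t}$ on the floors with $t\ge1$ and is the identity elsewhere. So $f_{n+1}f_n^{-1}$ is the product of the maps
\begin{equation}\label{factors}
(\Phi_nS^t)\,g_tg_{t-1}^{-1}\,(\Phi_nS^t)^{-1},
\end{equation}
which are supported in the disjoint sets $\Phi_nS^tB$. By \eqref{floor},
\begin{equation}\label{hsmall}
|h^{\pm1}-\id|\le4\beta_n .
\end{equation}
For each base we fix a cut--off function $\chi$, obtained by rescaling a fixed one separately in $x$ and in $y$. It is supported in $\{|x-x'|<\beta_n/2,\ |y-y'|<3\rho_{n+1}\}$ and equals $1$ near $\{|x-x'|\le\beta_n/4,\ |y-y'|\le2\rho_{n+1}\}$. We write $Q'$ for the closed cube of radius $\rho_{n+1}$ centred at $(x',y')$.

\begin{definition}
A {\sl station of level $n\ge1$} consists of a closed cube $Q\subset\A$ of radius $\rho_n$ and centre $(x^*,y^*)$, a comb $\varphi\in\cF_{j_n}$, and times $0<t_1<\dots<t_{2M_n}\le N_n$, such that:
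\begin{itemize}
\item[(S1)] on $Q$, $\Phi_nS^{t_i}=S^{t_i}A_\varphi$ for odd $i$, and $\Phi_nS^{t_i}=S^{t_i}$ for even $i$;
\item[(S2)] for $0\le t\le N_n$, the map $\Phi_nS^t$ is $\beta_n^{-1/2}$--Lipschitz on $Q$ from $|\cdot|_{(j_n)}$ to $|\cdot|$.
\end{itemize}
\end{definition}

\begin{proposition}\label{induction}
The maps $g_t$ can be chosen so that, for every $n\ge0$:
\begin{itemize}
\item[\rm(a)] for each $y\in\cC$ and each $\psi\in\cF_{j_{n+1}}$ there is a station of level $n+1$ with comb $\psi$ and with $|y-y^*|\le\rho_{n+1}/2$;
\item[\rm(b)] $\Lip\Phi_{n+1}\le\beta_{n+2}^{-1/4}$;
\item[\rm(c)] $|\Phi_{n+1}-\Phi_n|\le\beta_n^{1/4}$ and $|\Phi_{n+1}^{-1}-\Phi_n^{-1}|\le\beta_n^{1/4}$;
\item[\rm(d)] $f_{n+1}=\phi^1_{G_n}f_n$, where $G_n$ is smooth and supported in $\T^d\times{\rm B}_{3\rho_{n+1}}(\cC)$. For each $k$ we have $\|G_n\|_{C^k}\le\lambda_n^{-1/2}$ for all large $n$.
\end{itemize}
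\end{proposition}

The second inequality in (c) always follows from \eqref{hsmall}. By the maximality of $Y_{n+1}$, (a) holds if each $Q'$ is the cube of a station with comb $\psi$. We prove this and the remaining claims by induction.

\subsection*{First step}

Let $n=0$, and place the towers by Lemma~\ref{towers}. Because of the alternating signs, each $\psi\in\cF_{j_1}$ has a primitive $\Psi$ with $|\Psi|\le2b_{j_1}^2/\lambda_1$. Let $\kappa$ be the time--one map of $\chi\,\Psi(y_1)$. It is supported inside $B$ and equals $A_\psi$ on $Q'$. Put $g_t:=\kappa$ for odd $t<2M_1$, and $g_t:=\id$ otherwise. By \eqref{newchart}, (S1) holds on $Q'$ with $t_i=i$, and (S2) holds because $CN_1\le\beta_1^{-1/2}$.

In the variables $(x,\lambda_1y)$ the vector field of $\chi\Psi$ is $(\chi\psi\,{\bf e}+\Psi\chi_y,\,-\lambda_1\Psi\chi_x)$. Its derivative consists of the term $\chi\psi'/\lambda_1$, bounded by $1$, and of terms bounded by $Cb_{j_1}\beta_0^{-4}$. So its norm is at most $2$. Hence $\Lip\kappa\le e^2\lambda_1$ and $\Lip\Phi_1\le CN_1^2\lambda_1$, which gives (b). Statements (c) and (d) follow from \eqref{hsmall} and \eqref{factors}. No smallness is required of $G_0$.

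\subsection*{Iteration}

Let $n\ge1$, and assume that the proposition holds with $n-1$ in place of $n$.

{\sl Returns to a station.} Fix $(y',\psi)\in Y_{n+1}\times\cF_{j_{n+1}}$. Let $\varphi\in\cF_{j_n}$ be the ancestor of $\psi$, and $A:=A_\varphi$. Choose a station $(Q,\varphi,(t_i))$ of level $n$ with $|y'-y^*|\le\rho_n/2$. Place the towers by Lemma~\ref{towers} so that $|x'-x^*|\le\rho_n/4$ for every pair.

By Dirichlet's theorem there is a positive integer $q\le(5M_{n+1}/\rho_n)^d$ with
\[\|q(N_n+1)\,\omega(y')\|\le\rho_n/(4M_{n+1}).\]
Put $s_l:=lq(N_n+1)$ for $0\le l<M_{n+1}$. The time intervals $[s_l,s_l+N_n]$ are disjoint, and by \eqref{chain} they lie in $[0,N_{n+1}]$. By \eqref{floor}, $S^{s_l}B\subset Q$. Since $A$ commutes with $S$, (S1) gives
\begin{equation}\label{chart}
\Phi_nS^t=S^tA^a\quad\text{on }B,\qquad\text{for }t=s_l+t_{2r-a},\quad1\le r\le M_n,\quad a\in\{0,1\}.
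\end{equation}

{\sl Cutting off the shears.} Take $m$, $a_i$, $V_i$ from Lemma~\ref{word}, with the origin of the angles at $x'$. If $V_i=V_F$ has order $j$, let $P_i$ be the time--one map of
\[G^{(i)}:=-\Lambda_j^{-1}\,\chi(x,y)\int_0^{x_1-x_1'}F(s)\,ds .\]
By \eqref{scales}, for $0\le t\le N_{n+1}$,
\begin{equation}\label{cost}
\|G^{(i)}\circ S^{-t}\|_{C^k}\le\frac{C_k}{\Lambda_j}\Big(\frac{N_{n+1}}{\eta_{j+1}\mu_j\rho_{n+1}}\Big)^k\le\lambda_n^{-1/2},
\end{equation}
provided $j_n$ is large in terms of $k$. We take $j_0$ so large that this holds for $k=2$ and all $n$; then $\Lip P_i\le2$. Also, $P_i$ moves $y$ by at most $Cb_j/\Lambda_j\le\beta_n/\lambda_n$. The maps
\[\kappa_i:=A^{-a_i}P_iA^{a_i}\]
are supported inside $B$, because $|\varphi|\le\beta_n/4$. By Lemma~\ref{word}(ii), starting from a point of $Q'$ the flows of the $G^{(i)}$ stay in the convex set where $\chi=1$. Hence
\begin{equation}\label{exact}
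\kappa_i\cdots\kappa_1=w_i\qquad\text{on }Q',\quad0\le i\le m .
\end{equation}

{\sl Definition of $g_t$.} Consider the list of $2m+2\le M_n$ operations
\[\kappa_1,\ \dots,\ \kappa_m,\ \id,\ \kappa_m^{-1},\ \dots,\ \kappa_1^{-1},\ \id .\]
Give the exponent $a_i$ to $\kappa_i^{\pm1}$ and the exponent $0$ to $\id$. For each $l$, schedule the $r$--th operation, of exponent $a$, at the time $s_l+t_{2r-a}$. These times increase with $r$. Let $g_t$ be the composition, in chronological order, of the operations scheduled up to time $t$. Each $g_t$ is of the form $\kappa_i\cdots\kappa_1$ with $0\le i\le m$. Moreover $g_t=\id$ unless $s_l<t<s_l+N_n$ for some $l$.

{\sl Proof of {\rm(a)}.} At the time $t$ of an operation number $m+1$ we have $g_t=A_\psi$ on $Q'$, by \eqref{exact}. So $\Phi_{n+1}S^t=S^tA_\psi$ on $Q'$, by \eqref{newchart} and \eqref{chart}. At the time of an operation number $2m+2$ we have in the same way $\Phi_{n+1}S^t=S^t$. These $2M_{n+1}$ times alternate, which gives (S1). By \eqref{newchart}, \eqref{exact}, Lemma~\ref{word}(iii) and the inductive bound on $\Lip\Phi_n$, the Lipschitz constant in (S2) is at most
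\[\beta_{n+1}^{-1/4}\cdot CN_{n+1}\cdot2^{11j_{n+1}}\le\beta_{n+1}^{-1/2}.\]

{\sl Proof of {\rm(b)}.} We have $\Lip\kappa_i\le2(1+\lambda_n)^2\le\lambda_n^3$. So, by \eqref{chain},
\[\Lip\Phi_{n+1}\le\beta_{n+1}^{-1/4}\cdot CN_{n+1}^2\,\lambda_n^{3M_n}\le\beta_{n+2}^{-1/4}.\]

{\sl Proof of {\rm(c)}.} The global Lipschitz constant of $\Phi_n$ is too large to be of use here, and (S2) takes its place. A point moved by $h$ has the form $S^tz$, with $z\in B$ and $s_l<t<s_l+N_n$. Its images under $\Phi_n$ and $\Phi_{n+1}$ are the images under $\Phi_nS^{t-s_l}$ of the two points $S^{s_l}z$ and $S^{s_l}g_tz$ of $Q$. These two points differ by at most $4\beta_n$ in $x$, by \eqref{floor}, and by at most $M_n\beta_n/\lambda_n$ in $y$. By (S2),
\[|\Phi_{n+1}-\Phi_n|\le\beta_n^{-1/2}M_n\beta_n\le\beta_n^{1/4}.\]

{\sl Proof of {\rm(d)}.} The factor \eqref{factors} is the identity unless some $\kappa_i^{\pm1}$ is scheduled at time $t$. In that case, by \eqref{chart}, it equals
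\[S^tA^{a_i}\,\kappa_i^{\pm1}\,A^{-a_i}S^{-t}=S^tP_i^{\pm1}S^{-t}.\]
This is the time--one map of $\pm G^{(i)}\circ S^{-t}$, a function supported in $S^tA^{a_i}B=\Phi_nS^tB$. These sets are disjoint for different floors. So we may take for $G_n$ the sum of all these functions, and \eqref{cost} gives the estimate. Proposition~\ref{induction} is proved. \qed

\subsection*{Convergence and conclusion}

(i) By Proposition~\ref{induction}(c), both $\Phi_n$ and $\Phi_n^{-1}$ converge uniformly. The limits are continuous and inverse to each other, and $|\Phi-\id|\le\sum\beta_n^{1/4}\le\delta$. All towers lie in $\T^d\times{\rm B}_\delta(\cC)$.

(ii) Let $\zeta_n(t)$ be a rescaled copy of a fixed bump function, with integral one and with support in $(\frac12-2^{-n-1},\frac12-2^{-n-2})$. For $0\le t\le1$ put
\[H_n:=K+\sum_{i<n}\zeta_i(t)\,G_i\circ\phi_K^{1-t},\]
and extend it periodically in $t$. Its time--one map is $\phi^1_{G_{n-1}}\cdots\phi^1_{G_0}S=f_n$. By Proposition~\ref{induction}(d), $H_n$ converges in $C^\infty$ to a Hamiltonian $H$. Hence $f_n$ converges in $C^\infty$ to the time--one map of $H$, and by (i) this map is $\Phi S\Phi^{-1}$.

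(iii) Fix $y\in\cC$ and $n\ge1$. By \eqref{cover} there is $\varphi\in\cF_{j_n}$ with $|\varphi'(y_1)|=\lambda_n$. Take a station of level $n$ with this comb and with $|y-y^*|\le\rho_n/2$. By Lemma~\ref{towers}, the set of $x$ such that $S^{t_1}(x,y)$ or $S^{t_2}(x,y)$ lies in a tower of level greater than $n$ has measure at most $2\sum_{i\ge n}\beta_i^{1/2}<\rho_n^d$. So there is an interior point $z=(x,y)$ of $Q$ for which this does not happen.

Towers are closed sets. Hence, for each $i>n$, we have $\Phi_i=\Phi_n$ near $S^{t_1}z$ and near $S^{t_2}z$. Put $t:=t_2-t_1$. By (S1), $f_i^t=S^tA_\varphi^{-1}$ near the point $\Phi(S^{t_1}z)=S^{t_1}A_\varphi z$ of $\cT_y$. Letting $i\to\infty$, we obtain
\[\max_{\cT_y}|Df^t|\ge\lambda_n-CN_n,\qquad1\le t\le N_n .\]
Since $N_n\prec\lambda_n$ and $n$ is arbitrary, (iii) follows.

(iv) The tangent bundle of a KAM torus has a continuous $Df$--invariant frame. The torus is Lagrangian, so its normal bundle is dual to its tangent bundle and has such a frame too. Thus $Df$ is, in a continuous frame, block triangular with identity blocks on the diagonal, and $|Df^t|=O(t)$ on the torus. On the other hand, a KAM torus is the closure of any of its orbits. If it meets $\cT_y$ it is therefore contained in $\cT_y$, and equal to it by invariance of domain. For $y\in\cC$ this contradicts (iii). \qed

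\section{Tools}\label{app:B}

\subsection{The twist theorem}

\begin{theorem}[\cite{Mos62}; for the measure estimate, \cite{Laz73,Pos82}]\label{twist}
Let $\Omega$ be real--analytic on a compact interval $J$, with $\Omega'\ne0$, and let $\delta>0$. Every smooth exact symplectic embedding of $\T\times J$ into $\T\times\R$ which is sufficiently $C^\infty$--close to $(\theta,I)\mapsto(\theta+\Omega(I),I)$ has smooth invariant graphs, on which it is smoothly conjugate to Diophantine rotations, filling $\T\times J$ up to measure $\delta$.
\end{theorem}

\subsection{Iterates of maps close to the identity}

\begin{lemma}\label{euler}
Let $Y$ be a smooth vector field, defined near a compact set which is invariant under its flow $\phi^t$. If $g=\id+\e Y+O(\e^2)$ in every $C^k$ norm on a fixed neighbourhood of this set, then on this set $g^{\lfloor1/|\e|\rfloor}=\phi^{\pm1}+O(\e)$ in every $C^k$ norm, the sign being that of $\e$.
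\end{lemma}

This is the usual error estimate for Euler's method, applied to $Y$ and to its variational equations.

\subsection{Rational approximations}

\begin{lemma}\label{cf}
Fix $\e>0$. The set of $y\in[0,1]$ for which there are coprime $p,q$ with $X\le q\le X^2$ and $|qy-p|<\e^2/q$ has measure tending to $1$ as $X\to\infty$.
\end{lemma}

\begin{proof}
Let $a_k$ be the partial quotients and $p_k/q_k$ the convergents of $y$. For almost every $y$, the sequence $k^{-1}\log q_k$ has a positive finite limit (L\'evy), and the indices $k$ with $a_{k+1}>\e^{-2}$ have positive density (ergodicity of the Gauss map); see \cite{Bil65}. So for all large $X$ one of these indices satisfies $X\le q_k\le X^2$. For it, $|q_ky-p_k|<1/(a_{k+1}q_k)<\e^2/q_k$. The claim follows by dominated convergence.
\end{proof}

\end{document}
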